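# One non-reciprocal link is enough for arbitrary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identical units anchored to the nodes of a network and coupled by non-local interactions, with a homogeneous equilibrium that is stable on every undirected network. Carletti and Muolo proposed a sufficient condition for some directed network to make this equilibrium linearly unstable. We prove that whenever any directed network does so, a weighted undirected network with a *single* one-way link can have arbitrarily many unstable modes. For generic kinetics, such a network can also reproduce any prescribed smooth flow, to any accuracy, as the slow dynamics on an attracting heterogeneous torus. The kinetics and the coupling function are fixed, the weights are non-negative, and the link may supply an arbitrarily small share of the input of its target. We verify the genericity hypothesis for the Brusselator and for a damped FitzHugh–Nagumo model throughout the relevant parameter ranges. In the latter model, deleting the link makes every orbit converge to the homogeneous state.

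## I. Introduction

Identical units can spontaneously leave a homogeneous state when they are coupled. In Turing's mechanism [2] the coupling is diffusion, and directed networks enlarge the range of kinetics for which it works [3]. Cencetti et al. [4] showed that immobile species interacting at a distance can also form patterns. Carletti and Muolo [1] extended this setting to non-reciprocal interactions. They exhibited equilibria that are stable on all undirected networks and unstable on some directed ones, and proposed a sufficient condition for this in any dimension.

Their general result is linear, and it puts no limit on the number of one-way links. Two questions remain: how many such links are needed, and which patterns can actually be sustained?

Several lines of work bear on these questions. Stability on a given network reduces to a condition on its eigenvalues [5,6]. Kolchinsky, Ohga and Ito [8] recently confined these eigenvalues in terms of cycle affinities, so that weak asymmetry around every cycle keeps them near the real axis. Pade, Poignard and Pereira [9] showed that adding directed links can hinder synchronisation. On the nonlinear side, Nijholt et al. [10] obtained chaos in networks of stable units by choosing the coupling matrix. The method of realisation of vector fields, due to Poláčik [11], yields arbitrary robust dynamics in neural and gene network models with freely chosen interactions [12]. Choi and LeBlanc [13] realised multiple Hopf normal forms in delay equations by choosing the nonlinearity.

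Here the kinetics and the coupling function are both given, and reciprocity may fail on one link only. We show that this costs nothing: for generic kinetics, if some directed network destabilises the equilibrium, then one one-way link suffices to produce any finite-dimensional dynamics, up to a small error. The proof stores many variables at different frequencies on a single feedback loop and lets feed-forward branches perform the nonlinear operations.

## II. The model

As in [1], the state $x_i\in\mathbb R^d$ of node $i$ obeys

$$\dot x_i=\sum_jP_{ij}F(x_i,x_j),\qquad P_{ij}=\frac{A_{ij}}{k_i},\qquad k_i=\sum_jA_{ij}>0.\tag{1}$$

The weights $A_{ij}$ are non-negative and self-loops are allowed. When $A_{ij}>0$ we say that $i$ *listens to* $j$. The function $F$ is $C^\infty$, and we place the homogeneous equilibrium at the origin, so $F(0,0)=0$.

Let $J_1,J_2$ be the derivatives of $F$ in its two arguments at the origin. The linearisation of (1) is $\mathcal A=I\otimes J_1+P\otimes J_2$. Triangularising $P$ shows that the eigenvalues of $\mathcal A$ are those of

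$$J(z)=J_1+zJ_2,\qquad z\in\operatorname{spec}P.$$

In the notation of [1], $z=1+\Lambda$. We always have $|z|\le1$. For symmetric $A$ we have $z\in[-1,1]$, and two-node networks attain every such value. Call a matrix *stable* if all its eigenvalues have negative real part. Linear stability on all undirected networks is then our standing assumption:

**(R)** $J(z)$ is stable for all $z\in[-1,1]$.

Set $H(\lambda)=(\lambda-J_1)^{-1}J_2$ and $r_*=\inf\{|z|:J(z)\text{ is not stable}\}$. A matrix $J(z)$ has the eigenvalue $i\omega$ exactly when $1/z$ is an eigenvalue of $H(i\omega)$. Hence, with $\rho$ the spectral radius,

$$1/r_*=\max_{\omega\in\mathbb R}\rho\big(H(i\omega)\big).\tag{2}$$

A **one-link network** is a connected network with symmetric weights, plus one one-way link $j\to i$ between two distinct nodes that were not adjacent. The *share* of this link is $P_{ij}$.

We also need a condition on the nonlinear terms. Suppose $r_*<1$. Call $z_0$ a *simple critical point* if:

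- $|z_0|^2<r_*$;
- $J(z_0)$ has a simple eigenvalue $i\omega_0\ne0$, and its other eigenvalues have negative real part;
- the right and left eigenvectors $\mathbf v,\boldsymbol\ell$, normalised by $\boldsymbol\ell\mathbf v=1$, satisfy $\boldsymbol\ell J_2\mathbf v\neq0$.

By (R), such a point is not real. There is a unique cubic polynomial $Y(w)=\mathbf vw+\bar{\mathbf v}\bar w+\sum_{2\le p+q\le3}Y_{pq}w^p\bar w^q$ with

$$i\omega_0(w\partial_w-\bar w\partial_{\bar w})Y(w)=F\big(Y(w),Y(z_0w)\big)+O(|w|^4).\tag{3}$$

Indeed, finding $Y_{pq}$ requires inverting $i(p-q)\omega_0-J(z_0^p\bar z_0^q)$, and $|z_0|^{p+q}<r_*$. Equation (3) describes a wave growing along a directed chain. Writing $[\,\cdot\,]_\alpha$ for the coefficient of a monomial $\alpha$, our condition is:

**(N)** $r_*<1$, and $\Gamma:=\boldsymbol\ell\,\big[F(0,Y(w))\big]_{w^2\bar w}\neq0$ at some simple critical point.

Condition (N) depends only on the third-order Taylor polynomial of $F$. It holds on an open dense subset of the polynomials satisfying (R) and $r_*<1$ (Appendix E).

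## III. Results

**Theorem 1.** *Under (R), the following are equivalent.*

*(a) For some network, $\mathcal A$ has an eigenvalue with positive real part.*

*(b) $r_*<1$.*

*(c) For all $N$ and $\delta>0$, some one-link network of share at most $\delta$ has at least $N$ such eigenvalues.*

The equivalence of (a) and (b) is a small-gain test of a familiar kind [6,7]. The new statements are (c) and the following theorem, our main result.

**Theorem 2.** *Assume (R) and (N). Let $g$ be a smooth vector field on a torus $\mathbb T^m$, and let $s\ge1$ be an integer and $\delta>0$. There is a one-link network of share at most $\delta$ for which (1) has an asymptotically stable invariant $C^s$ torus of dimension $m+2$. The torus lies within $\delta$ of the origin and contains no state in which all nodes agree. In suitable coordinates $(\theta,\xi)\in\mathbb T^2\times\mathbb T^m$, the flow on it is*

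$$\dot\theta=\varpi+\varepsilon E_1(\theta,\xi),\qquad\dot\xi=\varepsilon\big(g(\xi)+E_2(\theta,\xi)\big),\tag{4}$$

*with constants $\varpi\in\mathbb R^2$ and $\varepsilon>0$, and $\|(E_1,E_2)\|_{C^s}<\delta$.*

The angles $\theta$ are the phases of a carrier wave, and $\xi$ is its slow modulation. Every flow on a closed manifold embeds as a normally attracting submanifold of a flow on a torus, so the choice of $\mathbb T^m$ is no restriction.

**Corollary 3.** *Under (R) and (N), for every $N$ some one-link network has at least $N$ disjoint heterogeneous attractors, on each of which every orbit has $N$ exponentially expanding directions.*

Deleting the link restores the stability of the origin, by (R). Weights are needed in Theorem 1(c): an unweighted network with $p$ one-way links has only $O(p)$ unstable modes, uniformly in its size (Appendix A).

### A. The Brusselator model

Take the coupling used in [1],

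$$F=\big(1-(b+1)u_i+cu_i^2v_i,\ \ bu_j-cu_i^2v_i\big),\qquad b,c>0,$$

with equilibrium $(1,b/c)$. Put $e=1+c-b$ and $h=c(1+b)$. Then

$$\det(\lambda-J(z))=\mathcal D(\lambda)-bcz,\qquad\mathcal D(\lambda)=\lambda^2+e\lambda+h.$$

So (R) means $e>0$, and $r_*=\min_\omega|\mathcal D(i\omega)|/(bc)$. Minimising, we find that $r_*<1$ exactly when

$$e^2<2h\quad\text{and}\quad e^2\big(h-e^2/4\big)<b^2c^2.\tag{5}$$

Appendix E proves (N) for all parameters satisfying $e>0$ and (5). Theorem 2 therefore applies to every such Brusselator that some directed network can destabilise. This includes the values $b=4.3$, $c=5$ of [1], where $r_*\approx0.40$.

Here $\operatorname{tr}J_2^2=0$, so the condition $\operatorname{tr}J_2^2<0$ proposed in [1] is not necessary.

### B. The FitzHugh–Nagumo model

Take the coupling of [1] with a damped first variable,

$$F=\big(-au_i-u_i^3-v_j,\ \ c(u_j-bv_i)\big),\qquad a,b,c>0.$$

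Then $\det(\lambda-J(z))=(\lambda+a)(\lambda+bc)+cz^2$. Thus (R) holds and $r_*=\sqrt{ab}$. Condition (N) holds whenever $ab<1$ (Appendix E).

On an undirected network the origin is *globally* asymptotically stable, because

$$\frac{d}{dt}\sum_i\frac{k_i}{2}(cu_i^2+v_i^2)=-c\sum_ik_i(au_i^2+u_i^4+bv_i^2)+c\sum_{i,j}A_{ij}(v_iu_j-u_iv_j)$$

and the last sum vanishes for symmetric $A$. For $ab<1$, one link therefore separates global convergence from the dynamics of Theorem 2.

For $ab>1$ no network is unstable, although $\operatorname{tr}J_2^2=-2c<0$. So the condition of [1] is not sufficient on its own either. Its derivation needs $|\operatorname{Im}\Lambda|$ to be large enough, which the constraint $|1+\Lambda|\le1$ may forbid.

### C. The construction for $d\ge2$

We now prove the theorems from three ingredients established in the appendices.

Call a stochastic matrix a *loop network* if, in some ordering of the nodes:

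- it is lower triangular except for one *feedback* entry $P_{ij}$, with $i<j$ and $P_{ji}=0$;
- every node but the first listens to an earlier node.

**Lemma 4** (Appendix A). *For every small $\sigma>0$, a loop network is within $O(\sigma)$ of the matrix $P$ of a one-link network whose share is at most the feedback entry. The constant depends only on the number of nodes.*

*Proof of Theorem 1.* The set of $z$ for which $J(z)$ has an eigenvalue with positive real part is open. So (a) implies (b). Clearly (c) implies (a).

Assume (b). By (2) and continuity, $H(i\omega+t)$ has an eigenvalue of modulus greater than one for some $\omega$ and some small $t>0$. The open set above therefore meets the open unit disc, and by (R) it does so off the real axis. Pick $N$ distinct points of this intersection in one half-plane. Appendix B gives a loop network with these eigenvalues and with any prescribed feedback entry in $(0,1)$. Lemma 4 and continuity of eigenvalues give (c). ∎

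For a finite set $\mathcal I\subset\mathbb Z$, call a vector field on $\mathbb C^{\mathcal I}$ *resonant cubic* if its $k$-th component is a linear combination of monomials $w_aw_b\bar w_c$ with $a+b-c=k$. Such fields commute with the *rotations* $w_l\mapsto e^{i(t_1+lt_2)}w_l$.

**Proposition 5** (Appendix C). *Assume (R) and (N), and fix $\mathcal I$ and $\beta\in(0,1)$. For small $\Delta>0$ put $\omega_l=\omega_0+l\Delta$. Given a resonant cubic field $C^\star$, a vector $\mu\in\mathbb C^{\mathcal I}$ and $\eta>0$, there are loop networks $P^\epsilon=P^0+O(\epsilon)$ with feedback entry $\beta$ such that:*

1. *For $P^0$, the matrix $\mathcal A$ has simple eigenvalues $\pm i\omega_l$, $l\in\mathcal I$, whose eigenvectors vanish at the first node. Its other eigenvalues have negative real part.*
2. *The cubic term $C$ of the normal form on the centre manifold of $P^0$ has coefficients within $\eta$ of those of $C^\star$.*
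3. *For $P^\epsilon$, the eigenvalue $i\omega_l$ moves to $i\omega_l+\epsilon\mu_l$.*

**Proposition 6** (Appendix D). *Let $g$ be a trigonometric polynomial field on $\mathbb T^m$. There are a finite set $\mathcal I$, a field $V_0(W)=\operatorname{diag}(\mu)W+C_0(W)$ with $C_0$ resonant cubic, a resonant cubic field $V_1$, and a torus $\mathcal T_0\subset\mathbb C^{\mathcal I}\setminus\{0\}$ with the following properties.*

1. *$\mathcal T_0$ is invariant under rotations and is a normally attracting manifold of equilibria of $V_0$.*
2. *A smooth map $\Pi=(\theta,\xi)$, defined near $\mathcal T_0$, sends $\mathcal T_0$ diffeomorphically onto $\mathbb T^2\times\mathbb T^m$. It turns rotations into the translations $\theta\mapsto\theta+(t_1,t_2)$.*
3. *$D\Pi\,V_0=0$ near $\mathcal T_0$, and $D\Pi\,V_1=(0,g)$ on $\mathcal T_0$.*

*Proof of Theorem 2.* By $C^s$ approximation we may take $g$ to be a trigonometric polynomial. Apply Proposition 6. Then apply Proposition 5 with $\beta\le\delta$ and $C^\star=C_0+\kappa V_1$. The small numbers $\kappa,\eta,\epsilon$ will be chosen in this order. By Lemma 4, replace $P^\epsilon$ with a one-link network $P=P^\epsilon+O(\epsilon^2)$.

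*Reduction.* Use the centre manifold theorem with $P$ as a parameter [16, Ch. 5]. Near the origin there is an attracting invariant manifold, of any required finite smoothness, and the full flow is locally topologically equivalent to the product of the flow on it with a linear sink. Diagonalise the linear part on this manifold and apply the normal form transformation of $P^0$. This gives

$$\dot w_l=\big(i\omega_l+\epsilon\mu_l+O(\epsilon^2)\big)w_l+C_l(w)+O\big(|w|^4+\epsilon|w|^2\big),$$

with the corresponding bounds on derivatives. Put $w=\sqrt\epsilon\,W$ and use $\epsilon t$ as time. With $\Omega=\operatorname{diag}(\omega_l)$,

$$W'=i\epsilon^{-1}\Omega W+V_0(W)+\kappa V_1(W)+U(W),\qquad\|U\|_{C^{s+1}}=O(\eta)+O(\sqrt\epsilon),\tag{6}$$

on a fixed ball containing $\mathcal T_0$. The constant in $O(\eta)$ depends only on $\mathcal I$, $s$ and the ball.

*Persistence.* The first term of (6) generates rotations, which are isometries commuting with $V_0$. Let $\varphi$ be the time-one map of $V_0$. Passing to the rotating frame shows that the time-one map of (6) is $\varrho\circ\tilde\varphi$, where $\varrho$ is a rotation. The map $\tilde\varphi$ is $C^s$-close to $\varphi$ near $\mathcal T_0$ when $\kappa V_1+U$ is small, however fast the rotation is.

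Each map $\varrho\circ\varphi$ acts on $\mathcal T_0$ as a translation and contracts normally, so $\mathcal T_0$ is $s$-normally hyperbolic for it. A compact $s$-normally hyperbolic manifold persists under $C^s$-small perturbations as a $C^s$-close invariant manifold [17, Thm. 4.1]. The rotations form a compact group, so the admissible size of the perturbation is uniform in $\varrho$.

We obtain an attracting torus $\mathcal T$ for the time-one map of (6). Its images under the flow for short times are compact invariant sets of that map lying in its basin. They are therefore contained in $\mathcal T$, so $\mathcal T$ is invariant under the flow.

*The flow on $\mathcal T$.* Let $\Phi=(\Pi|_{\mathcal T})^{-1}$. It tends in $C^s$ to $(\Pi|_{\mathcal T_0})^{-1}$ as $\kappa V_1+U\to0$. By Proposition 6,

$$(\theta,\xi)'=\epsilon^{-1}\big((\omega_0,\Delta),0\big)+\kappa\,(D\Pi\,V_1)\circ\Phi+(D\Pi\,U)\circ\Phi.$$

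Choose $\kappa$ so small that, whenever $\|U\|_{C^{s+1}}\le\kappa$, the torus exists and $(D\Pi\,V_1)\circ\Phi$ is within $\delta/2$ of $(0,g)$ in $C^s$. Then choose $\eta$ and $\epsilon$ so that $\|U\|_{C^{s+1}}\le\kappa$ and the last term has $C^s$ norm below $\kappa\delta/2$. This gives (4), with $\varepsilon=\kappa\epsilon$.

In the full phase space the torus is asymptotically stable by the reduction above. It has size of order $\sqrt\epsilon$, and it stays at a distance of that order from the origin. Its component at the first node is $O(\epsilon)$, so for small $\epsilon$ it contains no homogeneous state. ∎

*Proof of Corollary 3.* Embed in some $\mathbb T^m$ a disjoint union of $N$ suspensions of an Anosov map with $N$ unstable directions. Extend the vector field so that they attract normally. Each has a trapping neighbourhood and, for a suitable time-$T$ map, a strictly invariant expanded cone field of dimension $N$.

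These properties hold for the product with any translation of $\mathbb T^2$, and they survive $C^1$-small perturbations uniformly in the translation. They therefore hold for (4) when $\delta$ is small. The resulting attractors are asymptotically stable in the full phase space, because the torus containing them is. ∎

## IV. Conclusion

For generic kinetics that are stable on all undirected networks, one test, $r_*<1$, decides both whether a directed network can be unstable and whether a single one-way link can generate arbitrary small-amplitude dynamics. The number of links cannot be reduced further.

The result is an existence theorem. The attractors are small and slowly modulated, the weights span many orders of magnitude, and we give no bound on the number of nodes. We have treated only stationary homogeneous states. The periodic case, such as the Stuart–Landau example of [1], is not covered.

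## Appendix A: About reciprocal networks and the role of the weights

*Proof of Lemma 4.* Number the nodes as in the definition of a loop network. Set $S_{ab}=S_{ba}=\sigma^aP_{ab}$ for $b\le a$. This symmetric network is connected, and $S_{ij}=0$ at the feedback position. Add the link $A_{ij}=\sigma^iP_{ij}$. Row $a$ of the resulting matrix $A$ is $\sigma^a$ times row $a$ of $P$, plus non-negative entries of size $O(\sigma^{a+1})$. Normalising the rows proves the lemma. ∎

Now let $A$ have entries in $\{0,1\}$, with $p$ one-way links, and put $K=\operatorname{diag}(k_i)$. The matrix $P$ is similar to $B=K^{-1/2}AK^{-1/2}$. The Hermitian matrix $(B-B^\top)/2i$ is a sum of $p$ matrices of trace norm at most one. In a Schur basis of $B$, its diagonal entries are the imaginary parts of the eigenvalues $z$ of $P$. Hence $\sum|\operatorname{Im}z|\le p$.

By (R) and compactness, there is $y_*>0$ such that $|\operatorname{Im}z|\ge y_*$ whenever $|z|\le1$ and $J(z)$ is not stable. So $\mathcal A$ has at most $dp/y_*$ eigenvalues with non-negative real part.

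## Appendix B: Placing eigenvalues with one feedback link

Let $z_l$, $l\in\mathcal I$, be distinct points of the open unit disc, all in the same half-plane $\pm\operatorname{Im}z>0$. Put $\zeta_l=1/z_l$ and $r=\max|z_l|$. Fix $R>\max|\zeta_l|$ and $\beta\in(0,1)$.

The next lemma is an inverse eigenvalue statement in the spirit of [15], but with all feedback passing through one link. Its proof uses Weierstrass's elementary factors.

**Lemma B1.** *There are $\tau\in(0,1)$ and a series $\Theta(\zeta)=\sum_{j\ge3}t_j\zeta^j$ with $t_j>0$, $\sum t_j<\beta/4$, and $t_{j+1}=\tau t_j$ for large $j$, having the following property. The zeros of the polynomial $(1-\tau\zeta)(1-\Theta(\zeta))$ in $|\zeta|\le R$ are simple, and they consist of the $\zeta_l$, the $\bar\zeta_l$ and one point of $(1,R)$.*

*Proof.* Fix $r<\tau'<\tau<1$ and put $\Theta_0=\nu\zeta^3/(1-\tau\zeta)$. For small $\nu>0$, Rouché's theorem shows that $1-\tau\zeta-\nu\zeta^3$ has exactly one zero in $|\zeta|\le R$. It is real and close to $1/\tau$. We also require $2\nu/(1-\tau)<\beta/4$.

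Let $\pi(\zeta)=\prod_l(1-z_l\zeta)(1-\bar z_l\zeta)$, which has no zero in $|\zeta|<1/r$. Let $f$ be a Taylor polynomial of $-\log\pi$ of high degree, and let $q$ be a Taylor polynomial of $e^f$ of much higher degree. Then $q$ has no zero in $|\zeta|\le R$. Moreover $E=\pi q=1+\sum_{j\ge3}e_j\zeta^j$ satisfies $|E-1|\le\nu'$ on $|\zeta|\le1/\tau'$, with $\nu'$ as small as we wish. Cauchy's estimate gives $|e_j|\le\nu'\tau'^{\,j}$.

Define $\Theta$ by $1-\Theta=(1-\Theta_0)E$. The zeros are as required, and

$$t_j=\nu\tau^{j-3}\Big(1+\sum_{i=3}^{j-3}e_i\tau^{-i}\Big)-e_j.$$

Since $\tau'<\tau$, a small enough $\nu'$ gives $\tfrac12\nu\tau^{j-3}\le t_j\le2\nu\tau^{j-3}$ for all $j\ge3$. Since $E$ is a polynomial, the sequence is eventually geometric. ∎

**Lemma B2.** *There is an integer $D$ such that, for every $y\in\mathbb C^{\mathcal I}$, some polynomial $p$ of degree at most $D$ with non-negative coefficients of size $O(|y|)$ satisfies $p(\zeta_l)=y_l$.*

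*Proof.* The $2|\mathcal I|$ points $\zeta_l,\bar\zeta_l$ are distinct. So there is a real interpolating polynomial of degree less than $2|\mathcal I|$, depending real-linearly on $y$.

Each $\zeta_l$ has a power $\zeta_l^n$ with negative real part, and then $(\zeta^n-\zeta_l^n)(\zeta^n-\bar\zeta_l^n)$ has non-negative coefficients. Multiply these polynomials together and by a long sum $1+\zeta+\zeta^2+\cdots$. The product has strictly positive coefficients and vanishes at every $\zeta_l$. Add to the real interpolant a large constant multiple of $|y|$ times this product. ∎

**The core network.** Take $M>\max(D,2|\mathcal I|)$ so large that $t_j$ is geometric from $j=M+2$ on. The nodes, in order, are $\mathsf o,\mathsf a_0,\dots,\mathsf a_M,\mathsf b_D,\dots,\mathsf b_0$. The entries of $P$ are as follows.

| Node | Listens to | Weight |
|---|---|---|
| $\mathsf a_0$ | $\mathsf b_0$ (feedback) | $\beta$ |
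| $\mathsf a_j$, $1\le j<M$ | $\mathsf a_{j-1}$ | $1$ |
| $\mathsf a_M$ | $\mathsf a_{M-1}$ and itself | $1-\tau$ and $\tau$ |
| $\mathsf b_j$, $0\le j<D$ | $\mathsf b_{j+1}$ | $1/2$ |
| $\mathsf b_0$ | $\mathsf a_j$, $1\le j<M$ | $t_{j+2}/\beta$ |
| $\mathsf b_0$ | $\mathsf a_M$ | $t_{M+2}/(\beta(1-\tau))$ |

Here and below, all weight not yet assigned in a row goes to the *rest node* $\mathsf o$, which listens only to itself. This is a loop network.

The generating function of first returns to $\mathsf a_0$ is $\Theta$. Deleting $\mathsf a_0$ leaves a triangular matrix whose non-zero diagonal entries are $1$ and $\tau$. Taking the Schur complement gives

$$\det(I-\zeta P)=(1-\zeta)(1-\tau\zeta)(1-\Theta(\zeta)).\tag{B1}$$

Thus the $z_l$ and $\bar z_l$ are simple eigenvalues of $P$. Every other eigenvalue lies in $(0,1]$ or has modulus less than $1/R$.

**Retuning.** Suppose that $\Theta$ is changed by a small real polynomial, or that the points $\zeta_l$ are moved slightly. By real interpolation, a correction of the same order to $t_3,\dots,t_{2|\mathcal I|+2}$ restores $\Theta(\zeta_l)=1$. These coefficients stay positive. By Rouché's theorem, the description of the spectrum above remains valid.

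## Appendix C: Prescribing the cubic terms

We prove Proposition 5. Let $z_0$ be the point given by (N). The eigenvalue branch $\lambda(z)$ through $i\omega_0$ has derivative $\boldsymbol\ell J_2\mathbf v\neq0$, so it has a local inverse. Define $z_l$ by $\lambda(z_l)=i\omega_l$, with eigenvectors $\mathbf v_l,\boldsymbol\ell_l$ depending continuously on $\Delta$.

For small $\Delta$, the $z_l$ are distinct simple critical points in one half-plane. There are no quadratic resonances among the $\omega_l$, and the only cubic ones are $\omega_a+\omega_b-\omega_c=\omega_k$ with $a+b-c=k$. Since $r^2<r_*$, we can fix $R$ with

$$1/r_*<R<1/r^2.\tag{C1}$$

Then $|\zeta_l|<R$. By (2), $\|H(i\omega)^j\|=O(R^j)$ for each real $\omega$. Any network with the spectrum described in Appendix B has the eigenvalues required in Proposition 5(1).

For a monomial $\alpha$ in the $w_l,\bar w_l$, write $\omega_\alpha$ for its frequency and $y^\alpha$ for its value at $y\in\mathbb C^{\mathcal I}$. Let $\phi_l,\psi_l$ be the right and left eigenvectors of $P$ for $z_l$, with $\phi_l(\mathsf a_0)=1$ and $\psi_l\phi_l=1$. Let $\mathcal N$ be the nonlinear part of (1). The standard formulas for the normal form [16, Ch. 8] are

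$$X^{(1)}=\sum_l(\phi_l\otimes\mathbf v_l)w_l+\text{c.c.},\qquad X^{(2)}_\alpha=(i\omega_\alpha-\mathcal A)^{-1}\big[\mathcal N(X^{(1)})\big]_\alpha,$$

$$C_{k,\alpha}=(\psi_k\otimes\boldsymbol\ell_k)\big[\mathcal N(X^{(1)}+X^{(2)})\big]_\alpha,\tag{C2}$$

the last for $\alpha$ resonant with $k$. All components of $X^{(1)}$ and $X^{(2)}$ vanish at $\mathsf o$. A superscript "core" refers to the core network.

**Step 1: the response of a chain.** Put $Z=\operatorname{diag}(z_l)$. As in (3), there is a unique cubic polynomial $Y(w)$ on $\mathbb C^{\mathcal I}$, with linear part $\sum_l\mathbf v_lw_l+\text{c.c.}$, such that

$$DY(w)\,i\Omega w=F\big(Y(w),Y(Zw)\big)+O(|w|^4).$$

Define $\Gamma_{k,\alpha}=\boldsymbol\ell_k[F(0,Y(w))]_\alpha$. As $\Delta\to0$, $Y(w)$ tends to the solution of (3) evaluated at $\sum_lw_l$. For $\alpha=w_aw_b\bar w_c$, it follows that $\Gamma_{k,\alpha}$ tends to $\Gamma$ if $a=b$ and to $2\Gamma$ otherwise. Fix $\Delta$ so small that all resonant $\Gamma_{k,\alpha}$ are non-zero.

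Let $\tilde Y$ be the part of $Y$ of degree at most two, and put

$$N_\alpha=[F(\tilde Y(w),\tilde Y(Zw))]_\alpha,\qquad N'_\alpha=[F(0,\tilde Y(w))]_\alpha.$$

For resonant $\alpha$ we have $(i\omega_k-J(z^\alpha))Y_\alpha=N_\alpha$. Together with $\boldsymbol\ell_k(i\omega_k-J_1)=z_k\boldsymbol\ell_kJ_2$, this gives

$$\Gamma_{k,\alpha}=\frac{\boldsymbol\ell_kN_\alpha}{z_k-z^\alpha}+\boldsymbol\ell_kN'_\alpha.\tag{C3}$$

**Step 2: attaching a branch.** Fix $y,h\in\mathbb C^{\mathcal I}$ with $y$ small, and let $L$ be large. Insert nodes $\mathsf c_0,\dots,\mathsf c_L$ between the $\mathsf a$'s and the $\mathsf b$'s, with these weights:

- $\mathsf c_0$ listens to $\mathsf a_j$ with weight $p_j$, for $0\le j\le D$;
- $\mathsf c_j$ listens to $\mathsf c_{j-1}$ with weight $1$, for $1\le j\le L$;
- $\mathsf b_j$ listens to $\mathsf c_L$ with weight $r^{3L}q_j$, for $0\le j\le D$.

We choose $p_j,q_j\ge0$ so that

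$$\zeta_l\sum_jp_j\zeta_l^j=(z_l/r)^Ly_l,\qquad\sum_jq_j\,\psi_k^{\rm core}(\mathsf b_j)=h_k.$$

Lemma B2 allows this, because $\psi^{\rm core}_k(\mathsf b_j)=(\zeta_k/2)^j\zeta_k\beta\,\psi^{\rm core}_k(\mathsf a_0)$. The last factor is non-zero: otherwise back-substitution would make the whole eigenvector vanish. The $q_j$ do not depend on $L$, and $\sum p_j\le1$ uniformly in $L$ when $y$ is small.

Formula (B1) still holds with the new return function. The branch adds to $\Theta$ a polynomial that is $O((r^3R)^L)$ on $|\zeta|\le R$, and this tends to zero by (C1). After retuning by $o(1)$, the spectrum is again as described in Appendix B.

**Step 3: eigenvectors.** Solving the eigenvector equations along the branch gives

$$\phi_l(\mathsf c_j)=r^{-L}z_l^{L-j}y_l=O(r^{-j}),\qquad\psi_k(\mathsf c_j)=r^{3L}\zeta_k^{L-j+1}\big(h_k+o(1)\big),\tag{C4}$$

where $o(1)$ is independent of $j$. To justify the normalisation, first set $\psi_k(\mathsf a_0)=\psi_k^{\rm core}(\mathsf a_0)$, so that (C4) holds without the error term. The branch feeds $O(r^{2L})$ into the equations for $\phi_l$ on the core, and $O((r^3R)^L)$ into those for $\psi_k$. Hence both converge on the core nodes other than $\mathsf o$ to their core values. The branch contributes only $O(Lr^{2L})$ to $\psi_k\phi_k$, so normalising multiplies $\psi_k$ by $1+o(1)$.

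**Step 4: quadratic terms.** Fix a quadratic monomial $\alpha$, and let $m_L$ be the norm of $X^{(2)}_\alpha$ on the core nodes. The equation at $\mathsf c_0$ gives $X_\alpha^{(2)}(\mathsf c_0)=O(1+m_L)$.

Write $\phi(\mathsf c_j)$ for the vector $(\phi_l(\mathsf c_j))_l$. Since $\phi(\mathsf c_{j-1})=Z\phi(\mathsf c_j)$, the sequence $\phi(\mathsf c_j)^\alpha Y_\alpha$ solves the same inhomogeneous recursion along the branch as $X^{(2)}_\alpha(\mathsf c_j)$. Their difference is multiplied by $H(i\omega_\alpha)$ at each step. Therefore

$$X^{(2)}_\alpha(\mathsf c_j)=\phi(\mathsf c_j)^\alpha Y_\alpha+O\big(R^j(1+m_L)\big).\tag{C5}$$

The branch enters the equation of $\mathsf b_j$ through the term

$$r^{3L}q_j\big(F(x_{\mathsf b_j},x_{\mathsf c_L})-F(x_{\mathsf b_j},0)\big).\tag{C6}$$

By (C1), (C4) and (C5), its coefficient of $\alpha$ is $O(r^L(1+m_L))$. The matrix $i\omega_\alpha-\mathcal A^{\rm core}$ is invertible and independent of $L$. So $m_L$ is bounded, and $X^{(2)}_\alpha$ converges on the core to its core value.

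**Step 5: cubic terms.** Let $\alpha$ be resonant with $k$. We split the sum over nodes in (C2) into four parts.

*The core nodes, without (C6).* By Steps 3 and 4, their contribution tends to $C^{\rm core}_{k,\alpha}$.

*The node $\mathsf c_0$.* Its contribution is $O((r^3R)^L)$.

*The nodes $\mathsf c_1,\dots,\mathsf c_L$.* By (C4) and (C5), the cubic forcing at $\mathsf c_j$ is

$$r^{-3L}(z^\alpha)^{L-j}y^\alpha N_\alpha+O(r^{-j}R^j).$$

After multiplication by $\psi_k(\mathsf c_j)$, the errors sum to $O((r^2R)^L)$, which tends to zero. Since $|\zeta_kz^\alpha|\le Rr^3<1$, the main terms tend to

$$h_ky^\alpha\,\boldsymbol\ell_kN_\alpha\sum_{n\ge0}\zeta_k^{n+1}(z^\alpha)^n=h_ky^\alpha\frac{\boldsymbol\ell_kN_\alpha}{z_k-z^\alpha}.$$

*The terms (C6).* Products containing a factor from $x_{\mathsf b_j}$ are $O(r^L)$. The remaining ones give $q_jy^\alpha N'_\alpha+O((r^2R)^L)$. Their total contribution tends to $h_ky^\alpha\boldsymbol\ell_kN'_\alpha$.

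By (C3), the coefficient $C_{k,\alpha}$ tends to $C^{\rm core}_{k,\alpha}+h_ky^\alpha\Gamma_{k,\alpha}$. The same estimates apply to any fixed number of branches of the common length $L$, attached in parallel with data $(y^{(n)},h^{(n)})$. Thus

$$\lim_{L\to\infty}C_{k,\alpha}=C^{\rm core}_{k,\alpha}+\Gamma_{k,\alpha}\sum_nh_k^{(n)}\big(y^{(n)}\big)^\alpha.\tag{C7}$$

**Step 6: conclusion.** The functions $(y,h)\mapsto h_ky^\alpha$ are linearly independent, and no resonant $\Gamma_{k,\alpha}$ vanishes. So the arrays $(\Gamma_{k,\alpha}h_ky^\alpha)$ span the space of resonant cubic fields. Scalar coefficients can be absorbed in $h$, and replacing $(y,h)$ by $(ty,t^{-3}h)$ makes $y$ as small as required.

We can therefore make the right-hand side of (C7) equal to $C^\star$. A large $L$ then gives $P^0$, with properties 1 and 2. Finally, move each $z_l$ to the point where $\lambda(z)=i\omega_l+\epsilon\mu_l$, and retune. This changes the weights by $O(\epsilon)$ and gives property 3. ∎

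## Appendix D: A resonant cubic system carrying a prescribed flow

We prove Proposition 6. Encoding a trigonometric polynomial flow by its Fourier modes is a known device; see [14]. Here each mode must also have its own frequency, and the torus must attract.

List characters $\chi_1,\dots,\chi_p$ of $\mathbb T^m$, with repetitions allowed, as follows. For $j\le m$, take $\chi_j=e^{i\xi_j}$ and $\chi_{m+j}=\bar\chi_j$. Each later character is a product of two earlier ones. Make the list long enough that

$$ig_j\chi_j=\sum_{n=1}^pc_{jn}\chi_n\qquad(j\le m)$$

for some constants $c_{jn}$. Let $\mathcal I=\{-Q,\dots,Q\}$ with $Q=2\cdot4^p+1$. Call $4,4^2,\dots,4^p$ the *signal* indices, and call all others *reference* indices. In particular, odd indices and negative indices are references. Define $\mathcal T_0$ by

$$W_l=e^{i(\theta_1+l\theta_2)}\ \text{ for references},\qquad W_{4^n}=e^{i(\theta_1+4^n\theta_2)}\chi_n(\xi).$$

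The *leaders* are $0,1,4,\dots,4^m$. To each other index $k$ assign a monomial $M_k$, taking the rows of this table in order.

| Index $k$ | $M_k$ |
|---|---|
| reference $k\ge2$, in increasing order | $W_{k-1}W_1\bar W_0$, or $W_{k-2}W_2\bar W_0$ if $k-1$ is a signal |
| $k<0$, in decreasing order | $W_{k+1}W_0\bar W_1$ |
| $k=4^{m+j}$, $j\le m$, with $a=4^j$ | $W_{k+a+1}W_{-1}\bar W_a$ |
| $k=4^n$, $n>2m$, in increasing order, where $\chi_n=\chi_{n'}\chi_{n''}$, $a=4^{n'}$, $b=4^{n''}$ | $W_aW_b\bar W_{a+b-k}$ |

In the third row $k+a+1$ is odd, and in the fourth $a+b-k$ is negative, so both are references. Each $M_k$ is resonant with $k$, involves only leaders and earlier indices, and equals $W_k$ on $\mathcal T_0$. Set

$$(V_0)_k=\begin{cases}(1-|W_k|^2)W_k&\text{for leaders},\\ M_k-W_k&\text{otherwise}.\end{cases}$$

Every point of $\mathcal T_0$ is an equilibrium, and the linearisation there is block triangular. Each leader contributes the eigenvalues $0$ and $-2$, and each other index contributes $-1$ twice. Zero thus has multiplicity $m+2=\dim\mathcal T_0$, which proves property 1.

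Define $\Pi$ near $\mathcal T_0$ by

$$\theta_1=\arg W_0,\qquad\theta_2=\arg(W_1/W_0),\qquad\xi_j=\arg W_{4^j}-\theta_1-4^j\theta_2.$$

Property 2 is immediate. Also $D\Pi\,V_0=0$, since $V_0$ does not change the phases of the leaders.

Finally, for $k=4^j$ with $j\le m$, set

$$(V_1)_k=\sum_nc_{jn}\,W_{4^n}W_{k-4^n+1}\bar W_1,$$

and let the other components vanish. This field is resonant cubic, and $k-4^n+1$ is odd, hence a reference. On $\mathcal T_0$ we get $(V_1)_k=ig_j(\xi)W_k$, which completes property 3. ∎

## Appendix E: Analysis of condition (N)

**Genericity.** The radius $r_*$ is continuous by (2). Simple critical points persist by the implicit function theorem, and $\Gamma$ is continuous. So (N) is an open condition.

For density, take $z_*$ with $|z_*|=r_*<1$ at which $J(z_*)$ is not stable. Its spectrum lies in the closed left half-plane. Since $z_*$ is not real, real perturbations of $J_1,J_2$ produce arbitrary complex perturbations of $J(z_*)$. We may therefore leave one simple eigenvalue on the imaginary axis and move the others to the left, while keeping $|z_*|^2<r_*$.

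The branch $\lambda(z)$ of this eigenvalue is not constant, for otherwise $J(0)$ would have the same eigenvalue. By the open mapping theorem, there is a nearby $z_0$ with $\lambda(z_0)\in i\mathbb R\setminus\{0\}$ and $\lambda'(z_0)\ne0$. This is a simple critical point.

Choose real vectors $\mathbf n,\mathbf e$ with $\mathbf n\cdot\mathbf v\ne0$ and $\boldsymbol\ell\mathbf e\neq0$, and add $t(\mathbf n\cdot x_i)^3\mathbf e$ to $F$. By (C3) for a single frequency, $\Gamma$ changes by

$$\frac{3t\,|\mathbf n\cdot\mathbf v|^2(\mathbf n\cdot\mathbf v)\,\boldsymbol\ell\mathbf e}{z_0(1-|z_0|^2)}.$$

Hence $\Gamma\ne0$ for some arbitrarily small $t$.

**The Brusselator.** Assume $e>0$ and (5). Put $\lambda=i\omega$ and $z=\mathcal D(\lambda)/(bc)$. The other eigenvalue of $J(z)$ is $-e-\lambda$, and $\mathcal D'(\lambda)\ne0$. So $z$ is a simple critical point for all $\omega$ near the positive minimiser of $|\mathcal D(i\omega)|$.

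With $u=1+p$ and $v=b/c+q$, the nonlinear part of $F$ is $(G,-G)$, where $G=bp^2+2cpq+cp^2q$. Normalise $p_{10}=1$, so that $cq_{10}=\lambda-b+1$. For a monomial $w^j\bar w^k$ of higher degree, put $\lambda'=(j-k)\lambda$. Equation (3) gives

$$p_{jk}=\frac{\lambda'G_{jk}}{\mathcal D(\lambda')-bcz^j\bar z^k},\qquad cq_{jk}=(\lambda'-b+1)p_{jk}-G_{jk}.$$

At second order, $G_{20}=2\lambda+2-b$, $G_{11}=4-2b$ and $p_{11}=0$. Substituting at third order,

$$G_{21}=3(b-3-\lambda)+\frac{4\lambda(\lambda+2-b)(2\lambda+2-b)}{\mathcal D(2\lambda)-\mathcal D(\lambda)^2/(bc)}.$$

This rational function behaves like $-3\lambda$ at infinity, so it has finitely many zeros. Since $F(0,\cdot)$ is linear, $\Gamma=b\ell_2p_{21}$, where $b\ell_2=\boldsymbol\ell J_2\mathbf v\ne0$. Thus $\Gamma\neq0$ for all but finitely many admissible $\omega$, and (N) holds.

**The FitzHugh–Nagumo model.** Assume $ab<1$. For small $\omega\ne0$, choose $z$ with $cz^2=-(a+i\omega)(bc+i\omega)$. Then $|z|^2$ is close to $ab$, which is less than $r_*=\sqrt{ab}$. The other eigenvalue has real part $-a-bc$, and $\lambda'(z)=-2cz/(2i\omega+a+bc)\neq0$. So $z$ is a simple critical point.

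There are no quadratic terms, and (C3) gives

$$\Gamma=-\frac{3\,\ell_1|\mathrm v_1|^2\mathrm v_1}{z(1-|z|^2)},$$

where $\mathrm v_1$ and $\ell_1$ are the first components of $\mathbf v$ and $\boldsymbol\ell$. Both off-diagonal entries of $J(z)$ are non-zero, so neither component vanishes. Hence (N) holds.
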